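# A short proof of the Klopsch–Thillaisundaram theorem on normal Hausdorff spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopsch and Thillaisundaram answered a question of Shalev by showing that a certain 2-generated pro-$p$ group has an interval in its normal Hausdorff spectrum. They determined this spectrum for the four standard filtration series. We give a short proof of their theorem, valid for all primes at once, using one commutator formula and one representation by $3\times3$ matrices. The same tools determine the ordinary Hausdorff spectra.

## 1. Introduction

Let $p$ be any prime. Subgroups are closed, generation is topological, and $\log=\log_p$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and longer commutators are left-normed. The Frattini subgroup of a pro-$p$ group $M$ is $\Phi(M)=M^pM'$.

A finitely generated pro-$p$ group $G$ has four standard filtration series:

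- $\mathcal P$: the subgroups $G^{p^i}$;
- $\mathcal D$: $D_1=G$ and $D_i=D_{\lceil i/p\rceil}^{\,p}\prod_{0<j<i}[D_j,D_{i-j}]$;
- $\mathcal L$: $P_1=G$ and $P_{i+1}=P_i^{\,p}[P_i,G]$;
- $\mathcal F$: $\Phi_0=G$ and $\Phi_{i+1}=\Phi(\Phi_i)$.

Suppose that $G$ is infinite and $\mathcal S=(S_i)$ is one of these series. By Barnea and Shalev [1], the Hausdorff dimension of a subgroup $K$ is
$$
\operatorname{hdim}K=\liminf_{i\to\infty}\frac{\ell_i(K)}{\ell_i(G)},\qquad\text{where }\ \ell_i(K)=\log|KS_i:S_i|.
$$
The dimension is called *strong* if this lower limit is a limit. Passing to a subgroup of finite index does not change the dimension. The spectrum $\operatorname{hspec}^{\mathcal S}(G)$ is the set of dimensions of all subgroups, and $\operatorname{hspec}^{\mathcal S}_{\trianglelefteq}(G)$ is the set of dimensions of normal subgroups.

Let $W=\varprojlim C_p\wr C_{p^n}$, and write $W=F/R$ with $F$ free pro-$p$ of rank two. From now on,
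$$G=F/[R,F]R^p .$$

**Theorem A.** *For every prime $p$,*
$$
\begin{aligned}
\operatorname{hspec}^{\mathcal P}_{\trianglelefteq}(G)=\operatorname{hspec}^{\mathcal D}_{\trianglelefteq}(G)&=[0,\tfrac13]\cup\{1\},\\
\operatorname{hspec}^{\mathcal F}_{\trianglelefteq}(G)&=[0,\tfrac1{p+1}]\cup\{1\},\\
\operatorname{hspec}^{\mathcal L}_{\trianglelefteq}(G)&=[0,\tfrac15]\cup\{\tfrac35,1\}.
\end{aligned}
$$

**Previous work.** For odd $p$, this is the main theorem of Klopsch and Thillaisundaram [6, Theorem 1.1], which solved Shalev's problem [7, Problem 16]. Thillaisundaram [8] treated $p=2$ by separate calculations. Later, de las Heras and Klopsch [3] (for odd $p$) and de las Heras and Thillaisundaram [4] (for $p=2$) constructed different groups whose normal spectra are all of $[0,1]$.

The proof in [6] finds presentations and orders for a sequence of finite quotients of $G$. It then determines their power subgroups, lower central series and Frattini series, using collection formulae, binomial identities and the Hall–Witt identity. The proofs in [3] and [8] use similar methods.

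**What is new.** The contribution of this paper is the proof. We work directly in $G$ and replace the calculations of [6, Sections 3, 5 and 6] by three short lemmas:

1. Commutators in the preimage of the base group are described by the product $a\bar b$ on $\mathbb F_p[[t]]$, where the bar is an involution. This determines the centre up to index $p$.
2. One comparison with matrix congruence subgroups handles $\mathcal P$, $\mathcal D$ and $\mathcal L$ together.
3. A two-line recursion handles $\mathcal F$.

We need no explicit relators, no collection formula, no determination of the lower central series, and no case distinction on $p$. Apart from the dimension formula above, only elementary facts about pro-$p$ groups are assumed.

The final reduction, in Section 4, follows [6, Lemma 2.3 and Proposition 4.1] and is proved here in full. Our matrices adapt the familiar triangular model for centre-by-metabelian groups of the kind introduced by P. Hall [2]. Ivanov and Mikhailov [5] use such an involution to study the homology of completed lamplighter groups.

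Sections 2–4 prove Theorem A. Section 5 is a supplement that recovers the second theorem of [6] and corrects one endpoint for $p=2$.

## 2. Commutators and matrices

Put $\Lambda=\mathbb F_p[[t]]$ and $u=1+t$, and let $v$ be the $t$-adic valuation. Let $a\mapsto\bar a$ be the continuous ring involution with $\bar u=u^{-1}$. It preserves $v$, since $\bar t=-t/u$.

The base group of $C_p\wr C_{p^n}$ is $\mathbb F_p[u]/(u^{p^n}-1)=\Lambda/t^{p^n}\Lambda$. Hence $W=\mathbb Z_p\ltimes\Lambda$, where $\mathbb Z_p$ acts faithfully and its generator multiplies by $u$.

The kernel $Z$ of $G\to W$ is central and elementary abelian. Let $H$ be the preimage of $\Lambda$, and let $\pi\colon H\to\Lambda$ be the projection. Choose $x\in G$ lifting the generator of $\mathbb Z_p$, and $y\in H$ with $\pi(y)=1$.

As $G$ is 2-generated and $W$ is not procyclic, we have $Z\le\Phi(G)$, so $G=\langle x,y\rangle$. Thus $G=\langle x\rangle\ltimes H$, and $H$ is generated by the conjugates $y^{x^j}$. For $h\in H$ and $q\in\{1,p,p^2,\dots\}$,
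$$
\pi(h^x)=u\,\pi(h),\qquad \pi([h,x^q])=(u^q-1)\pi(h)=t^q\pi(h).\tag{1}
$$

**The representation.** For $a,c\in\Lambda$ put
$$
X=\begin{pmatrix}1&0&0\\0&u&0\\0&0&1\end{pmatrix},\qquad
Y(a,c)=\begin{pmatrix}1&ta&t^2c\\0&1&t\bar a\\0&0&1\end{pmatrix}.
$$
Then
$$
Y(a,c)\,Y(b,d)=Y(a+b,\;c+d+a\bar b),\qquad Y(a,c)^X=Y(ua,c).
$$
So these matrices generate a pro-$p$ group $E$ in which the $Y(0,c)$ form a central elementary abelian subgroup with quotient $W$. Lift $F\to W$ to a homomorphism $F\to E$. The lift maps $R$ into this central subgroup, and therefore kills $[R,F]R^p$. We obtain a homomorphism
$$\rho\colon G\to E,\qquad\text{with }\ \rho(h)=Y(\pi(h),\ast)\ \text{ for }h\in H.$$

Let $\Gamma_n=\{g\in G:\rho(g)\equiv I \bmod t^n\}$. Two matrices $I+t^mA$ and $I+t^nB$ commute modulo $t^{m+n}$, and $(I+t^nB)^p=I+t^{pn}B^p$. Hence
$$
\Gamma_1=G,\qquad[\Gamma_m,\Gamma_n]\le\Gamma_{m+n},\qquad\Gamma_n^{\,p}\le\Gamma_{pn}.\tag{2}
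$$

**The commutator map.** Since $H'\le Z$ and $Z$ is central, a commutator $[h_1,h_2]$ in $H$ depends only on $\pi(h_1)$ and $\pi(h_2)$, and it is a continuous homomorphism in each variable. Define
$$
\varphi\colon\Lambda\to Z,\quad\varphi(\pi(h))=[h,y],\qquad\text{and}\qquad Z_n=\varphi(t^n\Lambda).
$$
The multiplication rule for the matrices gives
$$\rho(\varphi(a))=Y(0,a-\bar a).\tag{3}$$

**Lemma 1.**

(a) *If $\pi(h_1)=a$ and $\pi(h_2)=b$, then $[h_1,h_2]=\varphi(a\bar b)$. In particular, $H'=Z_0$.*

(b) *We have $\log|Z_0:Z_n|=\lfloor n/2\rfloor$ for $n\ge0$, and $Z_0\cap\Gamma_n\le Z_{n-3}$ for $n\ge3$.*

(c) *We have $Z=\langle y^p\rangle Z_0$, so $|Z:Z_0|\le p$.*

*Proof.* (a) The powers $u^j$ span a dense subspace of $\Lambda$, so it suffices to take $h_2=y^{x^j}$. As the commutator is central,
$$[h_1,y^{x^j}]=[h_1^{x^{-j}},y]=\varphi(au^{-j}).$$

(b) The element $s=t\bar t$ has valuation $2$ and is fixed by the involution. So $\Lambda=\Sigma\oplus t\Sigma$, where $\Sigma=\mathbb F_p[[s]]$. By (a), $\varphi(s^j)=\varphi(t^j\bar t^{\,j})$ is the commutator of an element with itself. Thus $\varphi$ kills $\Sigma$. On the other hand, (3) gives
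$$\rho(\varphi(tf))=Y\bigl(0,(t-\bar t)f\bigr)\qquad\text{for }f\in\Sigma,$$
and $t-\bar t=t(t+2)/u$ has valuation at most $2$. Therefore $f\mapsto\varphi(tf)$ is an isomorphism $\Sigma\to Z_0$.

The ideal $t^n\Lambda$ is topologically spanned by those $s^j$ and $ts^j$ that have valuation at least $n$. So $Z_n$ corresponds to $s^{\lfloor n/2\rfloor}\Sigma$, which gives the index. Finally, if $\varphi(tf)\in\Gamma_n$, then $v(t^2(t-\bar t)f)\ge n$, and so $v(tf)\ge n-3$.

(c) The quotient $H/\langle y^p\rangle Z_0$ is elementary abelian. With $u$ acting as $x$, it is a $\Lambda$-module generated by $y$. The module homomorphism to $\Lambda$ induced by $\pi$ sends this generator to $1$, so it is injective. ∎

If $K\trianglelefteq G$, then $\pi(K\cap H)$ is an ideal of $\Lambda$ by (1). When this ideal is non-zero, write it as $t^{m(K)}\Lambda$. Taking commutators with $y$ shows that
$$Z_{m(K)}\le K.\tag{4}$$

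## 3. The four series

For an open normal subgroup $S$, put $k(S)=\log|G:SH|$ and $z(S)=\log|Z:Z\cap S|$. Counting along $G\ge H\ge Z$ gives
$$
\ell_i(Z)=z(S_i),\qquad\ell_i(H)=m(S_i)+z(S_i),\qquad\ell_i(G)=k(S_i)+m(S_i)+z(S_i).\tag{5}
$$
It suffices to find these numbers up to bounded errors.

**Lemma 2.** *Let $S$ be an open normal subgroup with $S\le\Gamma_n$ and $t^n\in\pi(S\cap H)$, where $n\ge3$. Then $m(S)\in\{n-1,n\}$ and $z(S)=n/2+O(1)$, with an absolute implied constant.*

*Proof.* The $(1,2)$ matrix entry shows that $\pi(\Gamma_n\cap H)\subseteq t^{n-1}\Lambda$. This gives the first claim. By (4) and Lemma 1(b),
$$Z_n\le S\cap Z_0\le Z_{n-3}.$$
The second claim now follows from the indices in Lemma 1(b) and (c). ∎

Lemma 2 applies to $P_n$ and $D_n$. Both lie in $\Gamma_n$ by (2), and both contain $[y,x,\dots,x]$ with $n$ copies of $x$, whose image is $t^n$.

It also applies to $G^{p^i}$ with $n=p^i$. This subgroup lies in $\Gamma_n$ by (2), and it contains $[y,x^{p^i}]$, whose image is $t^n$.

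**Lemma 3.** *The Frattini series satisfies*
$$m(\Phi_{i+1})=m(\Phi_i)+p^i,\qquad z(\Phi_{i+1})=m(\Phi_i)+O(1).$$

*Proof.* Put $g=x^{p^i}$, $M=\Phi_i\cap H$ and $m=m(\Phi_i)$. The element $g$ lies in $\Phi_i$ and generates the image of $\Phi_i$ in $G/H\cong\mathbb Z_p$. So $\Phi_i=\langle g\rangle\ltimes M$.

The map $h\mapsto[h,g]$ induces an endomorphism of the elementary abelian group $M/\Phi(M)$. Hence
$$N=\{[h,g]\,w:\ h\in M,\ w\in\Phi(M)\}$$
is a normal subgroup of $\Phi_i$, and it lies in $\Phi_{i+1}$. The quotient $\Phi_i/N=\langle g\rangle\times M/N$ has Frattini subgroup $\langle g^p\rangle$. Therefore $\Phi_{i+1}\cap H=N$.

Since $\Phi(M)\le Z$, equation (1) gives $\pi([h,g]w)=t^{p^i}\pi(h)$. This proves the first formula. It also shows that $[h,g]w$ lies in $Z$ only if $h\in Z$, in which case $[h,g]=1$. Thus
$$\Phi_{i+1}\cap Z=\Phi(M).$$

By Lemma 1(a), $M'=Z_{2m}$. Moreover, $M$ is generated by $M\cap Z$ and the conjugates of one element $h_0$ with $\pi(h_0)=t^m$. These conjugates all have the same $p$th power, because $h_0^p\in Z$ is central. So $\Phi(M)=\langle h_0^p\rangle Z_{2m}$, and Lemma 1 gives $z(\Phi_{i+1})=m+O(1)$. ∎

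Each of the four series maps onto the corresponding series of $G/H\cong\mathbb Z_p$, which determines $k(S_i)$. Lemmas 2 and 3, with $m(\Phi_0)=0$, determine $m(S_i)$ and $z(S_i)$. The table lists these three numbers up to $O(1)$. Its last two columns follow from (5), and all the dimensions in them are strong.

| $S_i$ | $k(S_i)$ | $m(S_i)$ | $z(S_i)$ | $\operatorname{hdim}Z$ | $\operatorname{hdim}H$ |
|---|---|---|---|---|---|
| $G^{p^i}$ | $i$ | $p^i$ | $p^i/2$ | $1/3$ | $1$ |
| $D_i$ | $\log i$ | $i$ | $i/2$ | $1/3$ | $1$ |
| $P_i$ | $i$ | $i$ | $i/2$ | $1/5$ | $3/5$ |
| $\Phi_i$ | $i$ | $p^i/(p-1)$ | $p^{i-1}/(p-1)$ | $1/(p+1)$ | $1$ |

## 4. Proof of Theorem A

**Lemma 4.** *Let $K\trianglelefteq K^*\le G$ with $K^*/K$ elementary abelian, and suppose that $K$ and $K^*$ have strong dimension. Then every number between their dimensions is the dimension of a subgroup between $K$ and $K^*$.*

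*Proof.* We may assume that $V=K^*/K$ is infinite. The subgroups $V_i=(K^*\cap KS_i)/K$ have trivial intersection, and $V_i$ has codimension $d_i=\ell_i(K^*)-\ell_i(K)$. Refine this chain to one with steps of order $p$, and choose a generator for each step. This gives a decomposition $V=\prod_{j\ge1}\langle e_j\rangle$ with $V_i=\prod_{j>d_i}\langle e_j\rangle$.

For $\theta\in[0,1]$, let $U/K$ be generated by the $e_j$ with $\lfloor\theta j\rfloor>\lfloor\theta(j-1)\rfloor$. Then $\ell_i(U)=\ell_i(K)+\lfloor\theta d_i\rfloor$. Hence $\operatorname{hdim}U=(1-\theta)\operatorname{hdim}K+\theta\operatorname{hdim}K^*$. ∎

*Proof of Theorem A.* All subgroups of $Z$ are normal in $G$. By Lemma 4, their dimensions fill $[0,\operatorname{hdim}Z]$.

Now let $K\trianglelefteq G$ with $K\not\le Z$. Since $\Lambda$ is its own centraliser in $W$, every non-trivial normal subgroup of $W$ meets $\Lambda$ non-trivially. So $m(K)$ is defined. By (4) and Lemma 1, $K\cap H$ has finite index in $H$.

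If $K\le H$, it follows that $\operatorname{hdim}K=\operatorname{hdim}H$. Otherwise the image of $K$ in $G/H\cong\mathbb Z_p$ also has finite index, so $K$ is open and has dimension $1$. Therefore
$$\operatorname{hspec}^{\mathcal S}_{\trianglelefteq}(G)=[0,\operatorname{hdim}Z]\cup\{\operatorname{hdim}H,\,1\},$$
and the table completes the proof. ∎

**Remark.** The kernel of $\rho$ lies in $Z$ and meets $Z_0$ trivially, so it has order at most $p$. Factoring it out changes each $\ell_i$ by at most $1$. Thus the linear group $\rho(G)\le\mathrm{GL}_3(\mathbb F_p[[t]])$ has the same spectra as $G$.

## 5. Supplement: the ordinary spectra

**Theorem B.** *For every prime $p$, we have $\operatorname{hspec}^{\mathcal S}(G)=[0,1]$ for $\mathcal S\in\{\mathcal P,\mathcal D,\mathcal F\}$, and*
$$
\operatorname{hspec}^{\mathcal L}(G)=[0,\tfrac45)\cup\Bigl\{\tfrac{3+2\alpha}5:\ \alpha\in\mathbb Z[1/p],\ \tfrac12\le\alpha\le1\Bigr\}.
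$$

For odd $p$, this is [6, Theorem 1.3]. For $p=2$, the set contains $4/5$, which is the dimension of $\langle x^2,y\rangle Z$. This point is omitted in the arXiv versions of [6, Appendix A] and [8, Theorem 1.2]. The pigeonhole argument in Step 2 and the choice of subgroups in Step 3 are adapted from [6, Section 7].

*Proof.* Lemma 4, applied to $1\le Z$ and to $Z\le H$, shows that the dimensions of subgroups of $H$ fill $[0,\operatorname{hdim}H]$. It remains to treat the series $\mathcal L$, for which $\ell_i(G)=5i/2+O(1)$, and subgroups $K\not\le H$. Implied constants may now depend on $K$.

We use the following count. For $0\ne r\in t\Lambda$, the ring $\Lambda$ is free of rank $v(r)$ over $\mathbb F_p[[r]]$, and $r^n\Lambda=t^{nv(r)}\Lambda$. By the elementary divisor theorem, a submodule $A$ of rank $d$ satisfies
$$\log|A:A\cap t^i\Lambda|=\frac{d}{v(r)}\,i+O(1).$$
We call $d/v(r)$ the *density* of $A$. The left-hand side is also the number of values less than $i$ that $v$ takes on $A$.

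**Step 1: the dimension of $KZ$.** Write $K=\langle g\rangle L$, where $L=K\cap H$ and $g\in x^qH$ for a power $q$ of $p$. The order of $g$ modulo $LP_i$ is at most $p^{i-1}$, because $g^{p^{i-1}}\in P_i$. It is at least $p^{i-1}/q$, as one sees modulo $HP_i$. Hence
$$\ell_i(K)=i+\ell_i(L)+O(1).\tag{6}$$

The group $A=\pi(L)$ is stable under $u^q=1+t^q$, so it is a module over $\Omega=\mathbb F_p[[t^q]]$. Let $\alpha\in\frac1q\mathbb Z$ be its density. By Lemma 2, $\ell_i(LZ)=\alpha i+i/2+O(1)$. Applying (6) to $KZ$ gives the strong dimension
$$\operatorname{hdim}KZ=(3+2\alpha)/5.\tag{7}$$

**Step 2: no other values occur.** If $\alpha\le1/2$, then (7) gives $\operatorname{hdim}K\le4/5$, with equality only if $\alpha=1/2$. So $\operatorname{hdim}K$ lies in the stated set.

Let $B$ be the $\Omega$-module additively spanned by the products $a\bar b$ with $a,b\in A$. By Lemma 1(a), $L'=\varphi(B)$. If $\alpha>1/2$, the valuations of elements of $A$ meet more than half of the residue classes modulo $q$. Every residue class is then a sum of two of these classes, so $v$ takes all sufficiently large values on $B$. Hence $B$ has finite index in $\Lambda$, and $L'$ has finite index in $Z$. Thus $\operatorname{hdim}K=\operatorname{hdim}KZ=(3+2\alpha)/5$.

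**Step 3: all the stated values occur.** Let $q$ be a power of $p$, let $1\le d\le q$, and put $\alpha=d/q$. Write $c_j=[y,x,\dots,x]$ with $j$ copies of $x$. Let $L$ be generated by the $\langle x^q\rangle$-conjugates of $c_0,\dots,c_{d-1}$, and let $K=\langle x^q\rangle L$. In the notation above, since $\bar\Omega=\Omega$,
$$A=\bigoplus_{0\le j<d}t^j\Omega=\bigoplus_{0\le j<d}u^j\Omega,\qquad B=\sum_{|j|<d}u^j\Omega=A+\bar A .$$
By (7), $KZ$ has dimension $(3+2\alpha)/5$. Only the interval $(3/5,4/5)$ remains to be filled. For this we show that $K$ has strong dimension at most $(2+4\alpha)/5$, using three observations.

- Lemma 2 applies to both $P_i$ and $\Gamma_i$. So $|H\cap\Gamma_i:H\cap P_i|$ is bounded.
- The commutator $[c_j,x^q,\dots,x^q]$, with $j<d$ and $n$ copies of $x^q$, lies in $L\cap\Gamma_{j+nq+1}$ and maps to $t^{j+nq}$. So $\pi(L\cap\Gamma_i)=A\cap t^{i-1}\Lambda$.
- The $\Omega$-module $L/\langle c_0^p,\dots,c_{d-1}^p\rangle L'$ is generated by $c_0,\dots,c_{d-1}$, and these map to a basis of $A$. So it maps isomorphically onto $A$, and $L'$ has finite index in $L\cap Z$.

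Together these give
$$\ell_i(L)=\alpha i+\log|L':L'\cap\Gamma_i|+O(1).$$
By (3) and the equality $B=A+\bar A$, the index on the right equals $|C:C\cap t^{i-2}\Lambda|$, where $C=\{a-\bar a:a\in A\}$.

Recall that $s=t\bar t$. The map $a\mapsto a-\bar a$ is linear over $\mathbb F_p[[s^q]]$, and $A$ has rank $2d$ over this ring. So $C$ has a density $\delta\le 2d/(2q)=\alpha$. By (6), $K$ has strong dimension
$$\tfrac25(1+\alpha+\delta)\le\tfrac{2+4\alpha}5 .$$

Lemma 4, applied to $K\le KZ$, now shows that the spectrum contains $\bigl[\frac{2+4\alpha}5,\frac{3+2\alpha}5\bigr]$ for every $\alpha\in\mathbb Z[1/p]\cap(0,\frac12)$. A given $\lambda\in(3/5,4/5)$ lies in this interval whenever
$$\frac{5\lambda-3}2\le\alpha\le\frac{5\lambda-2}4 .$$
These inequalities define a subinterval of $(0,\frac12)$ of positive length, which therefore contains an element of $\mathbb Z[1/p]$. ∎
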